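\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\DIV}{div}
\numberwithin{equation}{section}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
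\newtheorem{Definition}[Proposition]{Definition}

\begin{document}

\title[Degeneracy conditions for $E(3,6)$]
{Degeneracy conditions for the exceptional Lie superalgebra $E(3,6)$
without finiteness assumptions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kac and Rudakov determined the reducible $E(3,6)$-modules induced from
finite-dimensional irreducible modules over
$\g_0=s\ell(3)\oplus s\ell(2)\oplus g\ell(1)$. We solve the same problem for
all irreducible $\g_0$-modules: the induced module is reducible exactly when
the inducing module satisfies the quadratic relations of the operators
$x_i\p_j$ in a Weyl algebra.

We then allow the positive part of $E(3,6)$ to act non-trivially. Reducible
induced modules turn out to exist in every even height, and we determine which
leading symbols they can have.
\end{abstract}
\maketitle

\section{Introduction.}

Let $L=\prod_{j\ge-2}\g_j$ be the linearly compact Lie superalgebra $E(3,6)$
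with its consistent grading, and let $L_0=\prod_{j\ge0}\g_j$,
$L_+=\prod_{j>0}\g_j$. An irreducible $L_0$-module $V$ gives an induced
$L$-module $M(V)$, which is called degenerate if it is reducible.

For finite-dimensional $V$, Kac and Rudakov \cite{KR1} proved that degeneracy
forces the $s\ell(3)$-highest weight of $V$ to be $(p,0)$ or $(0,q)$. In
\cite{KR2,KR3} they completed this to a list of four series. Lists of the same
kind, again for finite-dimensional $V$, are now known for $E(5,10)$, $E(4,4)$
and $E(3,8)$ \cite{CCK1,CCK2,CCK3}. Grozman, Leites and Shchepochkina
\cite{GLS} pointed out that finite-dimensionality excludes many invariant
operators. Allowing infinite-dimensional highest weight modules, they listed by
computer the singular vectors of degrees $1$ and $2$, and in some cases of all
degrees, for several exceptional superalgebras. They also asked what happens
for modules depending on higher jets, that is, when $L_+V\ne0$.

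Our first result (Theorem~\ref{T:zero}) is a necessary and sufficient condition
for the degeneracy of $M(V)$, where $V$ is an arbitrary irreducible
$\g_0$-module. It need not be finite-dimensional, or even a weight module. The
condition is that $V$ extends to $g\ell(3)\oplus g\ell(2)$ in such a way that
each summand satisfies the quadratic relations of the operators $x_i\p_j$. The
four series of Kac and Rudakov are the finite-dimensional members of this
family. The proof of necessity uses neither \cite{KR3} nor the main theorem of
\cite{KR1}, and so it also gives a short proof that their list is complete.

It remains to remove the hypothesis $L_+V=0$. For Lie algebras of Cartan type,
Rudakov \cite{R} showed that irreducible modules of higher height are induced;
see also \cite{LC} for $W_n$. One might therefore expect $M(V)$ to be
irreducible whenever $L_+V\ne0$. For $E(3,6)$ this is false. If $\g_n$, $n>0$,
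is the last component that acts non-trivially on $V$, then $n$ is even and $V$
has a symbol, which is a subvariety of $\g_n^*$. We prove
(Theorem~\ref{T:pos}) that the symbols of degenerate modules fill exactly an
explicit proper cone $X_n\subset\g_n^*$. We do not list all degenerate modules
with a given symbol in positive height, and we do not study composition series.

Several ingredients come from earlier work. The reduction to annihilators is
modelled on the treatment of Kac modules by Chen and Mazorchuk \cite{CM}.
Lemma~\ref{L:kac} is a form of the typicality criterion for $W(0|3)$
\cite{BL,S}, and Lemma~\ref{L:w3} goes back to \cite{R}. Our singular vectors
are adapted from the operators $\nabla,\nabla_2,\nabla_3$ of \cite{KR2}, and we
claim no novelty for the individual highest weights in
Corollary~\ref{C:hw}, for which compare \cite{GLS}. In positive height we use
the Kazhdan filtration, as in the theory of Whittaker modules \cite{Ko}, and
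polarizations, as in the orbit method \cite{Di}.

The ground field is $\CC$, and modules over superalgebras are
$\ZZ/2$-graded.

\section{General remarks on induced modules.}

Put $L_k=\prod_{j\ge k}\g_j$ and $L_-=\g_{-2}\oplus\g_{-1}$. The Lie algebra
$\g_0$ is reductive, and it has a central element $Y$ such that $\ad 3Y$ defines
the grading. All modules are \emph{continuous}: each vector is annihilated by
some $L_k$. For an $L_0$-module $V$ we set
\[
M(V)=\Ind_{L_0}^LV=U(L_-)\otimes V .
\]

Let $V$ be irreducible. The $L_k$, $k\geq 0$, are ideals of $L_0$, so there is a
least $n\ge0$ with $L_{n+1}V=0$. We call it the \emph{height} of $V$. The
modules of height zero are the irreducible $\g_0$-modules.

If $n>0$, the elements of $\g_n$ supercommute on $V$. They cannot act
nilpotently, for then their common kernel would be a non-zero submodule. Hence
$n$ is even. The \emph{symbol} $Z(V)\subset\g_n^*$ is the zero set of the
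annihilator of $V$ in $\Sym(\g_n)$. It contains a non-zero point, for the same
reason.

We shall use the following observation twice. Let $D$ be a finite-dimensional
$L_0$-module and $W\subset D\otimes V$ a non-zero submodule. Then the
\emph{coordinates} $(f\otimes1)w$, where $f\in D^*$ and $w\in W$, span a
non-zero submodule of $V$, and so they span $V$.

\begin{Proposition}\label{P:ann}
For an irreducible $\g_0$-module $V$, whether $M(V)$ is degenerate depends only
on the annihilator $I$ of $V$ in $U(\g_0)$.
\end{Proposition}

\begin{proof}
By Dixmier's form of Schur's lemma, $Y$ is a scalar on $V$, so submodules of
$M(V)$ are graded. Hence $M(V)$ is degenerate if and only if, for some $k>0$,
the space $W_k$ of vectors in $U(L_-)_{-k}\otimes V$ annihilated by $L_+$ is
non-zero. Choose a basis of $U(L_-)_{-k}$, with $a$ elements say. By the PBW
theorem, $W_k$ is the set of solutions $w\in V^a$ of a finite system $\eta w=0$,
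where $\eta$ is a matrix over $U(\g_0)$ that does not depend on $V$. Put
$R=U(\g_0)/I$. We claim that $W_k\ne0$ if and only if the system has a non-zero
solution in $R^a$.

A non-zero solution in $R^a$, applied to a suitable vector of the faithful
$R$-module $V$, gives a non-zero element of $W_k$. Suppose there is no such
solution. The ring $R$ is prime and noetherian, so by Goldie's theorem it has a
simple artinian ring of fractions $Q$. Then $\eta$ is injective on $Q^a$ and has
a left inverse over $Q$. Clearing denominators, we get $\zeta\eta=c\cdot1$ with
$\zeta$ a matrix over $R$ and $0\ne c\in R$. Thus $c$ annihilates the
coordinates of all vectors of the $\g_0$-module $W_k$. Since $cV\ne0$, we have
$W_k=0$.
\end{proof}

In positive height the grading is replaced by a filtration. Fix an even $n>0$.
Let $\fa$ be $L$ or $L_0$, let $\fq$ be a graded subalgebra with
$L_n\subset\fq\subset L_0$, and let $F$ be a $\fq$-module with $L_{n+1}F=0$.
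Choose a homogeneous basis $\{y_a\}$ of a graded complement $\fc$ to $\fq$ in
$\fa$. Give the elements of $\g_i$ the \emph{weight} $n-i$, so that the $y_a$
have positive weights. In $M=\Ind_\fq^\fa F$, let $M_k$ be the sum of the spaces
$y^I\otimes F$ over the PBW monomials $y^I$ of weight at most $k$. Then $M_0=F$
and $\gr M=\Sym(\fc)\otimes F$, where $\Sym$ is taken in the super sense.

\begin{Lemma}\label{L:filt}
{\rm(a)} An element $X\in\fa\cap\g_i$ maps $M_k$ to $M_{k+n-i}$. The induced
operator $\sigma(X)$ on $\gr M$ is multiplication by the projection of $X$ to
$\fc$ if $i<n$, is $1\otimes X$ if $i=n$, and is zero if $i>n$.

{\rm(b)} If $X\in\fq\cap\g_i$ acts on $F$ by a scalar $\kappa$, then $X-\kappa$
maps $M_k$ to $M_{k-i}$ and induces the operator
$\sum_a\sigma([X,y_a])\,\p/\p y_a$.
\end{Lemma}

\begin{proof}
Interchanging two adjacent homogeneous factors in a product changes it, apart
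from a sign, by a product whose weight is smaller by $n$. Reorder any product so
that the $y_a$ stand first and the elements of $L_{n+1}$ last. The latter
annihilate $F$, and the remaining elements of $\fq$ have non-negative weight.
So a product of weight $k$ maps $F$ into $M_k$, and modulo $M_{k-1}$ its factors
may be reordered freely. This gives (a). For (b), use
$(X-\kappa)y^Iv=[X,y^I]v$ and the Leibniz rule.
\end{proof}

\section{A realization of $E(3,6)$ and some brackets.}

We use the embedding into $E(5,10)$ from \cite{CK,KR1}. The even part of
$E(5,10)$ consists of the divergence-free formal vector fields in
$x_1,\dots,x_5$, and the odd part of the closed formal $2$-forms. Fields act on
forms by Lie derivative. With $d_{ab}=dx_a\wedge dx_b$, the odd bracket is
\[
[f\,d_{ab},\,g\,d_{ce}]=\sum\nolimits_{t}\ep_{tabce}\,fg\,\p_t .
\]
The grading is given by $\deg x_a=2=-\deg\p_a$ and $\deg d_{ab}=-1$.

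In explicit formulas, $i,j,k,l,m$ run over $1,2,3$ and $\alpha,\beta,\gamma$
over $4,5$. The even part of $L$ consists of the divergence-free fields
$\sum f_i\p_i+\sum f_{\beta\gamma}x_\beta\p_\gamma$ with coefficients in
$\CC[[x_1,x_2,x_3]]$. The odd part is spanned by the forms $d(x_\beta\omega)$,
where $\omega$ is a formal $1$-form in $x_1,x_2,x_3$.

Write $E_{ab}=x_a\p_b$. Then $\g_0$ is the traceless part of
$g\ell(3)\oplus g\ell(2)$, and the group $G_0=S(GL_3\times GL_2)$ acts on $L$.
We put
\[
Y=\tfrac23\sum\nolimits_iE_{ii}-E_{44}-E_{55},\qquad h_3=E_{44}-E_{55}.
\]
The spaces $\g_{-2}$, $\g_{-1}$, $\g_1$ have the respective bases
\[
\p_i,\qquad d_{i\alpha},\qquad
\omega_{jk\beta}=x_jd_{k\beta}-x_\beta d_{jk},
\]
and $\g_1$ generates $L_+$ \cite{CK}. With $\ep_{45}=-\ep_{54}=1$ and
$\ep_{44}=\ep_{55}=0$, the definition gives
\begin{gather}
[d_{i\alpha},d_{j\beta}]=-\ep_{\alpha\beta}\sum\nolimits_m\ep_{mij}\p_m,
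\qquad [\p_l,\omega_{jk\beta}]=\delta_{lj}d_{k\beta},\label{E:dd}\\
[\omega_{jk\beta},d_{i\alpha}]
=\ep_{\alpha\beta}\sum\nolimits_m\ep_{mki}E_{jm}
-\ep_{jki}\sum\nolimits_\gamma\ep_{\alpha\gamma}E_{\beta\gamma}.\label{E:od}
\end{gather}

We abbreviate $d_i^+=d_{i4}$, $d_i^-=d_{i5}$, $\omega^+_{jk}=\omega_{jk4}$,
$\omega^-_{jk}=\omega_{jk5}$ and $d^+_{123}=d_1^+d_2^+d_3^+$. Let $\Lambda^\pm$
be the exterior algebra generated by the $d_i^\pm$, and let
$S=\CC[\p_1,\p_2,\p_3]$, which is central in $U(L_-)$. The elements
\[
E^+_{jm}=E_{jm}-\delta_{jm}E_{44},\qquad E^-_{jm}=E_{jm}-\delta_{jm}E_{55}
\]
span two copies of $g\ell(3)$ in $\g_0$. The copy $E^\pm$ acts on the $d_i^\mp$
by the standard representation, and \eqref{E:od} becomes
\begin{equation}\label{E:pm}
\begin{aligned}
{}[\omega^-_{jk},d_i^+]&=\textstyle\sum_m\ep_{mki}E^-_{jm},&\qquad
[\omega^-_{jk},d_i^-]&=\ep_{jki}E_{54},\\
[\omega^+_{jk},d_i^-]&=-\textstyle\sum_m\ep_{mki}E^+_{jm},&
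[\omega^+_{jk},d_i^+]&=-\ep_{jki}E_{45}.
\end{aligned}
\end{equation}

\begin{Lemma}\label{L:br}
Let $n\ge0$ be even.

{\rm(a)} If $0\ne y\in\g_{-2}$, then $[y,\g_{n+2}]=\g_n$.

{\rm(b)} A non-zero $\theta\in\g_{-1}$ with $[\theta,\theta]=0$ is
$G_0$-conjugate to $d_{14}$.

{\rm(c)} $[d_{14},\g_{n+1}]=\{X\in\g_n\mid X(x_1)=X(x_4)=0\}$.
\end{Lemma}

\begin{proof}
In (a), $\ad y$ differentiates the coefficients. For (b), by \eqref{E:dd} the
condition says that $\theta\in\CC^3\otimes\CC^2$ has rank one. In (c), a bracket
with $d_{14}$ involves neither $\p_1$ nor $\p_4$. Conversely, up to sign, the
brackets of $d_{14}$ with $d(x_5f\,dx_3)$, $d(x_5f\,dx_2)$ and $d(x_4f\,dx_3)$
are
\[
f\p_2-(\p_2f)x_5\p_5,\qquad f\p_3-(\p_3f)x_5\p_5,\qquad(\p_2f)x_4\p_5 ,
\]
and these span the right-hand side.
\end{proof}

\section{Lemmas on $g\ell(3)$-modules.}

Let $\Sigma_N\subset\CC^N$ be the set of weights of the form
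$(-1,\dots,-1,c,0,\dots,0)$, where $c\in\CC$ may stand in any position. Thus
\[
\Sigma_3=\{(c,0,0),\ (-1,c,0),\ (-1,-1,c)\},\qquad
\Sigma_2=\{(c,0),\ (-1,c)\}.
\]

\begin{Definition}\label{D:osc}
Let the matrix units of $g\ell(N)$ act on a module by operators $a_{ij}$, and
put $b_{ij}=a_{ij}+\delta_{ij}$. We call it an oscillator module if
\begin{equation}\label{E:osc}
a_{jm}b_{li}=a_{ji}b_{lm}\qquad\text{for all } 1\le i,j,l,m\le N .
\end{equation}
\end{Definition}

Every module over the Weyl algebra is an example, with $a_{ij}=x_i\p_j$ and
$b_{li}=\p_ix_l$.

\begin{Lemma}\label{L:osc}
The irreducible $g\ell(N)$-module with highest weight $\mu$ is an oscillator
module if and only if $\mu\in\Sigma_N$.
\end{Lemma}

\begin{proof}
For $i<j$, apply the relation $a_{jj}b_{ii}=a_{ji}b_{ij}$ to the highest vector.
We get $\mu_j(\mu_i+1)=0$, so $\mu\in\Sigma_N$. Conversely, let $\mu\in\Sigma_N$
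have $c$ in position $k$. Divide the Weyl algebra by the left ideal generated by
$x_1,\dots,x_{k-1}$, $x_k\p_k-c$, $\p_{k+1},\dots,\p_N$. The class of $1$ is a
non-zero highest vector of weight $\mu$, and \eqref{E:osc} passes to
subquotients.
\end{proof}

\begin{Lemma}\label{L:kac}
Let $F$ be the irreducible $g\ell(3)$-module with highest weight
$\mu\notin\Sigma_3$. Let $K=\Lambda(\theta_1,\theta_2,\theta_3)\otimes F$, where
the $\theta_i$ span the standard representation. Suppose that operators
$\Omega_{jk}$ on $K$ satisfy
\[
\Omega_{jk}F=0,\qquad
\Omega_{jk}\theta_i+\theta_i\Omega_{jk}=\sum\nolimits_m\ep_{mki}E_{jm}.
\]
Then:

{\rm(a)} $K$ is irreducible under the $\theta_i$, $E_{jm}$ and $\Omega_{jk}$;

{\rm(b)} no non-zero homogeneous vector of positive degree is annihilated by all
the $\Omega_{jk}$.
\end{Lemma}

\begin{proof}
The relations determine the $\Omega_{jk}$. It follows that they lower the degree
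by one and transform under $g\ell(3)$ as $\CC^3\otimes\CC^3\otimes\det^{-1}$.
In particular, if $\{i,j,k\}=\{1,2,3\}$, then $\Omega_{jk}$ has weight $-\be_i$,
where $\be_i$ is the weight of $\theta_i$.

Let $u_0$ be the highest vector of $F$, and put $u_i=\theta_iu_{i-1}$. Then
$u_i$ has the highest weight occurring in degree $i$, namely
$\mu+\be_1+\dots+\be_i$. For $\{i,j,k\}=\{1,2,3\}$ we have
$\Omega_{jk}u_{i-1}=0$. This is clear for $i=1$, and for $i>1$ the weight of this
vector exceeds that of $u_{i-2}$. Therefore
\[
\Omega_{jk}u_i=\ep_{jki}E_{jj}u_{i-1}=
\begin{cases}\pm(\mu_j+1)\,u_{i-1},& j<i,\\ \pm\mu_j\,u_{i-1},& j>i.\end{cases}
\]
Since $\mu\notin\Sigma_3$, for each $i$ one of these coefficients is non-zero.
A non-zero invariant subspace meets $\theta_1\theta_2\theta_3F$. So it contains
$u_3$, hence $u_0$, hence all of $K$. This proves (a).

The vectors of degree $t>0$ annihilated by all $\Omega_{jk}$ form a
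$g\ell(3)$-module. Its products with the exterior algebra span an invariant
subspace lying in degrees $\ge t$. So (b) follows from (a).
\end{proof}

Let $W_3$ be the Lie algebra of formal vector fields in $x_1,x_2,x_3$, and let
$W_3^+$ consist of those vanishing to second order at the origin. A
$g\ell(3)$-module $F$, with $W_3^+$ acting by zero, induces a $W_3$-module
$S\otimes F$.

\begin{Lemma}\label{L:w3}
Let $F$ be irreducible with highest weight $\mu$. If $W_3^+$ annihilates a
non-zero homogeneous vector of positive degree in $S\otimes F$, then
$\mu_1=\mu_2=0$ or $\mu=(0,-1,-1)$.
\end{Lemma}

\begin{proof}
The vectors in question, of a given degree, form a $g\ell(3)$-module. Let $w$ be
a highest vector in it. Regard $w$ as an $F$-valued polynomial in $\xi_i=\p_i$,
and denote derivatives with respect to the $\xi_i$ by subscripts. Applying
$x_ix_j\p_k$ and $x_1^3\p_1$ gives
\begin{equation}\label{E:w3}
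\xi_kw_{ij}=E_{jk}w_i+E_{ik}w_j,\qquad \xi_1w_{111}=3E_{11}w_{11},
\end{equation}
where the $E_{jk}$ act on the values.

Since $F$ is irreducible, the component of $w$ along the highest vector $u$ of
$F$ is non-zero. We may take it to be $\phi\,u$ with
$\phi=\xi_1^{a_1}\xi_2^{a_2}\xi_3^{a_3}$. Taking components along $u$ in
\eqref{E:w3}, we get
\[
\xi_k\phi_{ij}=\mu_k(\delta_{jk}\phi_i+\delta_{ik}\phi_j)\quad(k\le i,j),
\qquad \xi_1\phi_{111}=3\mu_1\phi_{11}.
\]
If $a_1\ge2$, then $2\mu_1=a_1-1$ and $3\mu_1=a_1-2$, which is impossible. So
$a_1\le1$, and the equation with $i=j=k=1$ gives $\mu_1a_1=0$. The equations
with $k=1$ and $i,j>1$ give $a_2+a_3\le1$.

Suppose $a_j=1$ for some $j>1$. The equation with $i=k=1$ gives $a_1=\mu_1$, so
both vanish. Then the equation with $i=k=2$ gives $\mu_2=0$.

Otherwise $\phi=\xi_1$, $\mu_1=0$ and $w=\xi_1u+\xi_2w_2+\xi_3w_3$. Since $w$ is
a highest vector, $E_{1j}w_j=u$ for $j=2,3$. The first equation in \eqref{E:w3},
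with $i=1$ and $k=j$, now reads $(\mu_j+1)u=0$.
\end{proof}

\section{Degenerate modules of height zero.}

\begin{Theorem}\label{T:zero}
Let $V$ be any irreducible $\g_0$-module. Then $M(V)$ is degenerate if and only
if the action of $\g_0$ extends to $g\ell(3)\oplus g\ell(2)$ in such a way that
$V$ is an oscillator module for each of the two summands.
\end{Theorem}

An extension is given by the scalar through which the identity matrix acts. So
the condition in the theorem depends only on the annihilator of $V$ in
$U(\g_0)$.

A weight of $\g_0$ is a vector $\lambda\in\CC^5$ modulo $(1,1,1,1,1)$. Its
coordinates in the notation of \cite{KR2} are $p=\lambda_1-\lambda_2$,
$q=\lambda_2-\lambda_3$, $r=\lambda_4-\lambda_5$ and $y=\lambda(Y)$. Together
with Lemma~\ref{L:osc}, the theorem gives the following list.

\begin{Corollary}\label{C:hw}
Let $V$ be irreducible with highest weight $(p,q;r;y)\in\CC^4$. Then $M(V)$ is
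degenerate if and only if $y=\frac23t-r$ or $y=\frac23t+r+2$, where
\[
q=0,\ t=p;\qquad\text{or}\qquad p=0,\ t=-q-3;
\qquad\text{or}\qquad p+q=-1,\ t=q-1 .
\]
\end{Corollary}

For $p,q,r\in\ZZ_{\ge0}$ the third case cannot occur, and the first two give
the series $A,B,C,D$ of \cite{KR2}.

The main step in the proof of the theorem is the next proposition.

\begin{Proposition}\label{P:hw}
Let $V$ be irreducible with highest weight $\lambda$. If neither
\[
\mu^-=(\lambda_i-\lambda_5)_{i=1}^3\qquad\text{nor}\qquad
\mu^+=(\lambda_i-\lambda_4-1)_{i=1}^3
\]
lies in $\Sigma_3$, then $M(V)$ is irreducible.
\end{Proposition}

\begin{proof}
Let $V'$ be the kernel of $E_{45}$ on $V$. It is the eigenspace of $h_3$ for the
highest eigenvalue $r$, and it is irreducible under each of $E^+$ and $E^-$. The
eigenvalues of $h_3$ on $M(V)$ lie in $r+3-\ZZ_{\ge0}$, and the top eigenspace
is
\[
T=S\,d^+_{123}V'.
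\]
Let $N$ be a non-zero submodule of $M(V)$. It is graded by both $Y$ and $h_3$.

\smallskip
\emph{Step 1: $N$ meets $T$.}
Take $0\ne w\in N$ in the highest $h_3$-eigenspace of $N$. It is annihilated by
the $d_i^+$, the $\omega^+_{jk}$ and $E_{45}$. We have
$M(V)=\Lambda^+\otimes M'$ with $M'=S\Lambda^-V$, so the first condition gives
$w=d^+_{123}w'$ with $w'\in M'$.

Let $\iota_i=\p/\p d_i^-$, acting on $M'$. The element $E_{45}$ replaces $d_i^-$
by $d_i^+$. Moving $d_i^+$ to the left by \eqref{E:dd}, we find
\[
E_{45}w'=\sum\nolimits_id_i^+\iota_iw'+w'',\qquad
w''=(1\otimes E_{45})w'+Cw'\in M'.
\]
Here $1\otimes E_{45}$ acts on the factor $V$, and the operator $C$ lowers the
$\Lambda^-$-degree by two. As $0=E_{45}w=d^+_{123}w''$, we have $w''=0$. Let
$w'_t$ be the non-zero component of $w'$ of greatest $\Lambda^-$-degree $t$.
Then $(1\otimes E_{45})w'_t=0$, that is, $w'_t\in S\Lambda^-V'$.

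Next, by \eqref{E:pm} and the formula for $E_{45}w'$,
\[
0=\omega^+_{jk}w
=-d^+_{123}\Big(\sum\nolimits_i\ep_{jki}\iota_iw'+\omega^+_{jk}w'\Big).
\]
The commutator of $\omega^+_{jk}$ with an element of $S$ lies in $d_k^+S$, so it
is annihilated by $d^+_{123}$. Also $\omega^+_{jk}$ preserves $\Lambda^-V$.
Hence the coefficients of $w'$, viewed as a polynomial in the $\p_i$ with values
in $\Lambda^-V$, are annihilated by the operators
\[
\Omega_{jk}=-\omega^+_{jk}-\sum\nolimits_i\ep_{jki}\iota_i .
\]
These operators lower the $\Lambda^-$-degree by one, so they annihilate the
coefficients of $w'_t$. They also annihilate $V$, and by \eqref{E:pm}
\[
\Omega_{jk}d_i^-+d_i^-\Omega_{jk}
=\sum\nolimits_m\ep_{mki}(E^+_{jm}-\delta_{jm}).
\]
Under the operators $E^+_{jm}-\delta_{jm}$ the space $V'$ has highest weight
$\mu^+$. Lemma~\ref{L:kac}(b), applied to $\Lambda^-V'$, shows that $t=0$. Thus
$w'\in SV'$ and $w\in T$.

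\smallskip
\emph{Step 2: $N$ meets $d^+_{123}V'$.}
Take a non-zero homogeneous $w\in N\cap T$ of least degree in the $\p_i$, and
suppose that this degree is positive. Every element of $L_+$ that commutes with
$h_3$ annihilates $w$, and also annihilates $F=d^+_{123}V'$. The element
$x_ih_3$ acts on $T=S\otimes F$ as $-(r+3)$ times the derivative with respect to
the variable $\p_i$. Hence $r=-3$.

The map $D\mapsto D-(\DIV D)\,x_5\p_5$ embeds $W_3$ into the centralizer of
$h_3$ in $L$ and sends $E_{jm}$ to $E^-_{jm}$. It identifies $T$ with the
$W_3$-module induced from $F$, whose highest weight is $\mu=\mu^-+(1,1,1)$.
Apply Lemma~\ref{L:w3}. If $\mu_1=\mu_2=0$, then $\mu^-\in\Sigma_3$. If
$\mu=(0,-1,-1)$, then $\mu^+=\mu^--(r+1)(1,1,1)=(1,0,0)\in\Sigma_3$. Both are
excluded, so $w\in F$.

\smallskip
\emph{Step 3.}
By \eqref{E:pm}, the space $\Lambda^+V'$ with the operators $d_i^+$, $E^-_{jm}$
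and $\omega^-_{jk}$ satisfies the hypotheses of Lemma~\ref{L:kac}, with highest
weight $\mu^-$. By Step 2 it meets $N$. So $V'\subset N$, and $N=M(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:zero}]
Let $M(V)$ be degenerate. By Duflo's theorem \cite{Du}, every primitive ideal of
the enveloping algebra of a reductive Lie algebra is the annihilator of an
irreducible highest weight module. By Proposition~\ref{P:ann} we may therefore
assume that $V$ has a highest weight $\lambda$. By Proposition~\ref{P:hw},
$\lambda$ has a representative with $(\lambda_1,\lambda_2,\lambda_3)\in\Sigma_3$
and with $\lambda_5=0$ or $\lambda_4=-1$. This representative lies in
$\Sigma_3\times\Sigma_2$, and Lemma~\ref{L:osc} gives the required extension.

Conversely, suppose that such an extension is given by operators $a_{ij}$ and
$a_{\alpha\beta}$. If $V$ is finite-dimensional, then by Lemma~\ref{L:osc} it
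belongs to one of the series $A,B,C,D$. For all of these, non-trivial singular
vectors are written down in \cite[Section~2]{KR2}. So let $V$ be
infinite-dimensional. We exhibit a non-zero vector of positive degree
annihilated by $\g_1$.

We need one standard fact: if a power of a root vector of $s\ell(N)$ annihilates
a module, then the annihilator has finite codimension in $U(s\ell(N))$. Indeed,
the zero set of its associated graded ideal is $SL_N$-stable and orthogonal to
that root vector, so it is contained in $\{0\}$.

\smallskip
\emph{Case 1: some $b_{li}$ and some $b_{\beta\alpha}$ are non-zero.}
The spaces $b_{\beta\alpha}V$ span a non-zero submodule, hence $V$. So we can
choose $l$, $\beta'\in\{4,5\}$ and $v\in V$ such that
\[
w=\sum\nolimits_{i,\alpha}d_{i\alpha}\otimes b_{li}b_{\beta'\alpha}v\ne0 .
\]
By \eqref{E:osc} we have $\sum_{m,i}\ep_{mki}a_{jm}b_{li}=0$ and
$\sum_{\alpha,\gamma}\ep_{\alpha\gamma}a_{\beta\gamma}b_{\beta'\alpha}=0$. Hence
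\eqref{E:od} gives $\omega_{jk\beta}w=0$.

\smallskip
\emph{Case 2: $a_{\beta\gamma}=-\delta_{\beta\gamma}$.}
Put $c_{il}=(a_{1i}+\delta_{1i})(a_{1l}+2\delta_{1l})$. The commutation
relations of $g\ell(3)$ show that $c_{il}=c_{li}$, and by \eqref{E:osc} the
product $a_{jm}c_{il}$ is symmetric in $m,i$. Let
\[
w=\sum\nolimits_{i,l}d_i^+d_l^-\otimes c_{il}v .
\]
The coefficient of $d_2^+d_2^-$ is $a_{12}^2v$. It is non-zero for some $v$,
because $V$ is infinite-dimensional. For $u\in V$ we have $E_{54}u=0$ and
$E^-_{jm}d_l^-u=\delta_{ml}d_j^-u+d_l^-a_{jm}u$. So by \eqref{E:pm}
\[
\omega^-_{jk}w=\sum\nolimits_{i,l}\ep_{lki}\,d_j^-c_{il}v
+\sum\nolimits_{i,l,m}\ep_{mki}\,d_l^-a_{jm}c_{il}v=0 .
\]
Also $E_{45}w=\sum d_i^+d_l^+c_{il}v=0$. Hence
$\omega^+_{jk}=[E_{45},\omega^-_{jk}]$ annihilates $w$ as well.

\smallskip
\emph{Case 3: $a_{ij}=-\delta_{ij}$.}
In the same way,
\[
c_{\alpha\alpha'\alpha''}=(a_{4\alpha}+\delta_{4\alpha})
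(a_{4\alpha'}+2\delta_{4\alpha'})(a_{4\alpha''}+3\delta_{4\alpha''})
\]
is symmetric in its indices, and $a_{\beta\gamma}c_{\alpha\alpha'\alpha''}$ is
symmetric in $\gamma,\alpha$. Let
\[
w=\sum d_{1\alpha}d_{2\alpha'}d_{3\alpha''}\otimes c_{\alpha\alpha'\alpha''}v .
\]
The coefficient of $d_{15}d_{25}d_{35}$ is $a_{45}^3v$, which is non-zero for
some $v$. By \eqref{E:dd} the expression for $w$ is skew in the indices $1,2,3$,
so $w$ is $s\ell(3)$-invariant. The two elements $\omega_{23\beta}$ generate
$\g_1$ under $s\ell(3)$, so it suffices to apply them.

By \eqref{E:od}, $\omega_{23\beta}$ anticommutes with $d_{3\alpha''}$. Its
bracket with $d_{2\alpha'}$ is a multiple of $E_{21}$, which annihilates
$d_{3\alpha''}V$. Its bracket with $d_{1\alpha}$ is
$\ep_{\alpha\beta}E_{22}-\sum_\gamma\ep_{\alpha\gamma}E_{\beta\gamma}$. The
contributions of $E_{22}$ from $d_{2\alpha'}$ and from $u\in V$ cancel, and
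\[
-\omega_{23\beta}\,d_{1\alpha}d_{2\alpha'}d_{3\alpha''}u
=\ep_{\alpha\alpha'}d_{2\beta}d_{3\alpha''}u
+\ep_{\alpha\alpha''}d_{2\alpha'}d_{3\beta}u
+\sum\nolimits_\gamma\ep_{\alpha\gamma}d_{2\alpha'}d_{3\alpha''}a_{\beta\gamma}u .
\]
When we put $u=c_{\alpha\alpha'\alpha''}v$ and sum, each of the three terms
vanishes by symmetry.
\end{proof}

\section{Degenerate modules of positive height.}

Fix an even integer $n=2m>0$ and define
\[
X_n=\{\chi\in\g_n^*\mid \chi([\theta,\g_{n+1}])=0
\text{ for some non-zero }\theta\in\g_{-1}\}.
\]

\begin{Theorem}\label{T:pos}
{\rm(a)} If $V$ is an irreducible $L_0$-module of height $n$ and $M(V)$ is
degenerate, then $Z(V)\subset X_n$.

{\rm(b)} For every non-zero $\chi\in X_n$ there is an irreducible $L_0$-module
$V$ of height $n$ such that $\chi\in Z(V)$ and $M(V)$ is degenerate.
\end{Theorem}

We first make $X_n$ explicit. Extend $\chi\in\g_n^*$ by zero to the other
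components, and let
\[
L^\chi=\{X\in L\mid\chi([X,L])=0\}.
\]
This is a graded subalgebra, with components
$\g_i^\chi=\{X\in\g_i\mid\chi([X,\g_{n-i}])=0\}$. If $\chi\ne0$, then
$\g^\chi_{-2}=0$ by Lemma~\ref{L:br}(a), so $[\theta,\theta]=0$ for all
$\theta\in\g_{-1}^\chi$.

By Lemma~\ref{L:br}(b),(c), the set $X_n$ therefore consists of the
$G_0$-conjugates of those $\chi$ for which $\chi(X)$ depends only on the two
polynomials $X(x_1)$ and $X(x_4)$. It is the image of a vector bundle over
$\mathbb P^2\times\mathbb P^1$, and it is a non-zero closed cone with
\[
\dim X_n\le\tbinom{m+3}2+2\tbinom{m+2}2+3,\qquad\text{while}\qquad
\dim\g_n=3\tbinom{m+3}2+3\tbinom{m+2}2 .
\]
In particular, degenerate modules exist in every even height.

\begin{proof}[Proof of Theorem~\ref{T:pos}{\rm(a)}]
Use Lemma~\ref{L:filt} with $\fa=L$, $\fq=L_0$, $F=V$ and $\fc=L_-$. For $j=1,2$
an element $X\in\g_{n+j}$ lowers the filtration and induces the operator
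\begin{equation}\label{E:sym}
\sum\nolimits_{y_a\in\g_{-j}}[X,y_a]\,\p/\p y_a ,
\end{equation}
where $[X,y_a]\in\g_n$ acts on $V$. The other terms vanish because
$\sigma(\g_{n\pm1})=0$.

Let $N$ be a non-zero proper submodule of $M(V)$. Then $N\cap V=0$. Let $k>0$ be
least with $N\cap M_k\ne0$, and let $W$ be the image of $N\cap M_k$ in
$\gr_kM$. The operators \eqref{E:sym} annihilate $W$. The algebra $L_0$ preserves
the filtration and acts on $\gr_kM=\Sym(L_-)_k\otimes V$ as on a tensor product,
with $L_+$ acting trivially on the first factor. So the coordinates of the
vectors of $W$ span $V$.

Let $\chi\notin X_n$, so that $\g_{-1}^\chi=\g_{-2}^\chi=0$. For $j=1,2$ we can
then choose elements $X_b\in\g_{n+j}$ such that the matrix
$([X_b,y_a])_{y_a\in\g_{-j}}$ is square and its determinant
$\Delta_j\in\Sym(\g_n)$ does not vanish at $\chi$. By Cramer's rule,
$\Delta_1\Delta_2$ annihilates all the derivatives $\p w/\p y_a$ of each
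$w\in W$. Since $k>0$, it annihilates $w$, and therefore it annihilates $V$.
Hence $\chi\notin Z(V)$.
\end{proof}

For part (b), fix a non-zero $\chi\in X_n$ and put $\fs=\g_0^\chi$. Choose an
eigenvector $\theta\in\g_{-1}^\chi$ of a Borel subalgebra of $\fs$. After
conjugation by $G_0$ we may assume that $\theta=d_{14}$.

Let $\fp\subset\g_0$ be the stabilizer of the line $\CC\theta$, that is, of the
lines $\CC x_1$ and $\CC x_4$. Let $\nu$ be the character by which $\fp$ acts on
$\theta$. Then $\ft=\fs\cap\fp$ is a parabolic subalgebra of $\fs$, and
Lemma~\ref{L:br}(c) gives
\begin{equation}\label{E:nu}
[\theta,\g_1]\subset\ker\nu\subset\fp .
\end{equation}

The form $\chi([\,\cdot\,,\cdot\,])$ is non-degenerate on $\cE=\g_m/\g_m^\chi$.
It is skew for even $m$ and symmetric for odd $m$. Let $\ell\subset\cE$ be the
image of $[\theta,\g_{m+1}]$. Since $\theta\in L^\chi$, we have
$\chi([[\theta,a],b])=\pm\chi([a,[\theta,b]])$, and also $(\ad\theta)^2=0$. So
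$\ell$ is isotropic, and
\begin{equation}\label{E:perp}
[\theta,e]\in\g_{m-1}^\chi\qquad
\text{for every $e\in\g_m$ whose image lies in $\ell^\perp$}.
\end{equation}
Clearly $\ft$ preserves $\ell$.

\begin{Lemma}\label{L:lag}
There is a $\ft$-stable maximal isotropic subspace $\ell'\subset\cE$ containing
$\ell$.
\end{Lemma}

\begin{proof}
A solvable subalgebra of a symplectic or orthogonal Lie algebra stabilizes a
maximal isotropic subspace. So it suffices to show that a Levi subalgebra of
$\ft$ acts trivially on $\ell^\perp/\ell$. If this Levi subalgebra is non-zero,
then by Malcev's theorem we may assume, after a conjugation that fixes $\theta$,
that it is the $s\ell(2)$ generated by $E_{23}$ and $E_{32}$.

Now $\chi$ is invariant under this $s\ell(2)$, and $\chi(X)$ depends only on
$X(x_1)$ and $X(x_4)$. The ideal $(x_2,x_3)$ contains no trivial
$s\ell(2)$-module. Hence $\chi(X)$ depends only on the restrictions of these two
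polynomials to $x_2=x_3=0$. It follows that $\omega^-_{22}=x_2d_{25}$ and
$\omega^-_{33}=x_3d_{35}$ lie in $\g_1^\chi$, because their brackets with odd
elements vanish on $x_2=x_3=0$. Their brackets with $\theta$ are $-E_{23}$ and
$E_{32}$. Finally, for $\omega\in\g_1^\chi$ and $e$ as in \eqref{E:perp},
\[
[[\theta,\omega],e]=[\theta,[\omega,e]]+[\omega,[\theta,e]]
\in[\theta,\g_{m+1}]+\g_m^\chi .
\]
So $E_{23}$ and $E_{32}$ map $\ell^\perp$ into $\ell$.
\end{proof}

Let $\fu\subset\g_m$ be the preimage of $\ell'$, and set
\[
\fk_0=\ft+\sum_{0<i<m}\g_i^\chi+\fu+L_{m+1},\qquad
\fk=\CC\theta+\fk_0,\qquad
\fq=\fs+\sum_{0<i<m}\g_i^\chi+L_m .
\]
The spaces $\fk_0\subset\fq$ are subalgebras of $L_0$. The space $\fk$ is a
subalgebra too. Indeed, $[\theta,\theta]=0$, $[\theta,\ft]\subset\CC\theta$ and
$[\theta,\g_{m+1}]\subset\fu$. Moreover $\ad\theta$ maps $\g_i^\chi$ into
$\g_{i-1}^\chi$, and it maps $\fu$ into $\g_{m-1}^\chi$ by \eqref{E:perp}. Those
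of these brackets that have degree zero lie in $\ft$ by \eqref{E:nu}.

For $c\in\CC$, let $f_c$ be the linear form on $\fk$ that equals $c\nu$ on
$\ft$, equals $\chi$ on $\g_n$, and vanishes on the other components. It
vanishes on $[\fk,\fk]$. In degree zero this follows from \eqref{E:nu}. In
degree $n$ it holds because $\fu$ is isotropic and the components of $\fk$ of
degree less than $m$ lie in $L^\chi$. So $f_c$ defines a one-dimensional
$\fk$-module $\CC_c$.

\begin{Lemma}\label{L:q}
For all but countably many $c$, the $\fq$-module $F=\Ind_{\fk_0}^{\fq}\CC_c$ is
irreducible. The subalgebra $L_{m+1}$ acts on it by the scalars $\chi$.
\end{Lemma}

\begin{proof}
The space $\fj=\sum_{0<i\le m}\g_i^\chi+L_{m+1}\subset\fk_0$ is an ideal of
$\fq$, and $\chi([\fq,\fj])=0$. So $\fj$ acts on $F$ by $\chi$. Hence $F$ is a
module over the smash product of $U(\fs)$ with the Weyl or Clifford algebra $A$
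of $\cE$. The action of $\fs$ on $A$ is inner, through the standard homomorphism
$\pi$ from $\fs$ to the quadratic elements of $A$. The elements $X-\pi(X)$,
$X\in\fs$, form a copy of $\fs$ that commutes with $A$, and they identify the
smash product with $A\otimes U(\fs)$.

The generator of $F$ is annihilated by $\ell'$. For $X\in\ft$, the element
$\pi(X)$ therefore multiplies it by a scalar $\tau(X)$, which is a fixed
multiple of the trace of $X$ on $\ell'$. Thus $F$ is a non-zero quotient of
\[
(A/A\ell')\otimes\Ind_\ft^\fs(c\nu-\tau).
\]
The first factor is an irreducible $A$-module whose even endomorphisms are
scalars. So it suffices to show that the second factor is irreducible.

The ideal $[\fs,\rad\fs]$ acts nilpotently on finite-dimensional $\fs$-modules,
so $\nu$ and $\tau$ vanish on it. The second factor is therefore a generalized
Verma module over the reductive algebra $\fs/[\fs,\rad\fs]$. The vector $\theta$
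is a highest vector of weight $\nu$ in a finite-dimensional module, and $\ft$ is
exactly the stabilizer of its line. So $\nu$ is positive on the coroot of every
positive root outside the Levi factor of $\ft$. With $\rho$ the half-sum of the
positive roots, for all but countably many $c$ the weight $c\nu-\tau+\rho$ takes
non-integral values on all these coroots. Under this condition a generalized
Verma module is irreducible \cite[Theorem~9.12]{H}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pos}{\rm(b)}]
Take $c$ as in Lemma~\ref{L:q} and let
\[
V=\Ind_{\fk_0}^{L_0}\CC_c=\Ind_\fq^{L_0}F .
\]
The ideal $L_{n+1}$ annihilates $V$, and $\g_n$ acts on the generator by $\chi$.

To see that $V$ is irreducible, use Lemma~\ref{L:filt} with $\fa=L_0$. The
complement $\fc$ is a sum of complements to $\g_i^\chi$ in $\g_i$ for
$0\le i<m$. So for each basis element $y_a\in\g_i$ there is
$X_a\in\g_{n-i}\subset L_{m+1}$ with $\chi([X_a,y_b])=\delta_{ab}$ for all
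$y_b\in\g_i$. If $y_b$ has degree greater than $i$, then
$\sigma([X_a,y_b])=0$.

Let $N\subset V$ be a non-zero submodule, and let $0\ne w\in N$ have least
filtration degree. Suppose that this degree is positive. Among the variables
that occur in the leading term $\bar w\in\Sym(\fc)\otimes F$, choose $y_a$ of
least degree in $L$. By Lemma~\ref{L:filt}(b), the vector
$(X_a-\chi(X_a))w\in N$ has leading term $\p\bar w/\p y_a\ne0$ and smaller
filtration degree. This is a contradiction. So $N$ meets $F$, and $N=V$ by
Lemma~\ref{L:q}.

Thus $V$ is irreducible of height $n$, and $\chi\in Z(V)$. Finally, the natural
map
\[
M(V)=\Ind_{\fk_0}^L\CC_c\longrightarrow\Ind_{\fk}^L\CC_c
\]
is non-zero, and its kernel contains the non-zero vector $\theta\otimes1$. Hence
$M(V)$ is degenerate.
\end{proof}

\begin{thebibliography}{CCK3}

\bibitem[BL]{BL} J.~Bernstein, D.~Leites, \emph{Irreducible representations of
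finite-dimensional Lie superalgebras of type $W$}, Selecta Math. Soviet.
\textbf{3} (1983/84), 63--68.

\bibitem[CCK1]{CCK1} N.~Cantarini, F.~Caselli, V.~Kac, \emph{Classification of
degenerate Verma modules for $E(5,10)$}, Comm. Math. Phys. \textbf{385} (2021).

\bibitem[CCK2]{CCK2} N.~Cantarini, F.~Caselli, V.~Kac, \emph{Classification of
degenerate Verma modules over $E(4,4)$}, arXiv:2603.16507.

\bibitem[CCK3]{CCK3} N.~Cantarini, F.~Caselli, V.~Kac, \emph{Degenerate Verma
modules over the Lie superalgebra $E(3,8)$: a complete classification of
singular vectors and morphisms}, arXiv:2611.38751.

\bibitem[CM]{CM} C.-W.~Chen, V.~Mazorchuk, \emph{Simple supermodules over Lie
superalgebras}, Trans. Amer. Math. Soc. \textbf{374} (2021), 899--921.

\bibitem[CK]{CK} S.-J.~Cheng, V.~Kac, \emph{Structure of some $\ZZ$-graded Lie
superalgebras of vector fields}, Transform. Groups \textbf{4} (1999), 219--272.

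\bibitem[Di]{Di} J.~Dixmier, \emph{Enveloping algebras}, Amer. Math. Soc., 1996.

\bibitem[Du]{Du} M.~Duflo, \emph{Sur la classification des id\'eaux primitifs
dans l'alg\`ebre enveloppante d'une alg\`ebre de Lie semi-simple}, Ann. of Math.
\textbf{105} (1977), 107--120.

\bibitem[GLS]{GLS} P.~Grozman, D.~Leites, I.~Shchepochkina, \emph{Invariant
operators on supermanifolds and standard models}, arXiv:math/0202193.

\bibitem[H]{H} J.~Humphreys, \emph{Representations of semisimple Lie algebras in
the BGG category $\mathcal O$}, Amer. Math. Soc., 2008.

\bibitem[KR1]{KR1} V.~Kac, A.~Rudakov, \emph{Representations of the exceptional
Lie superalgebra $E(3,6)$: I. Degeneracy conditions}, arXiv:math-ph/0012049.

\bibitem[KR2]{KR2} V.~Kac, A.~Rudakov, \emph{Representations of the exceptional
Lie superalgebra $E(3,6)$: II. Four series of degenerate modules}, Comm. Math.
Phys. \textbf{222} (2001), 611--661.

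\bibitem[KR3]{KR3} V.~Kac, A.~Rudakov, \emph{Representations of the exceptional
Lie superalgebra $E(3,6)$: III. Classification of singular vectors},
arXiv:math-ph/0310045.

\bibitem[Ko]{Ko} B.~Kostant, \emph{On Whittaker vectors and representation
theory}, Invent. Math. \textbf{48} (1978), 101--184.

\bibitem[LC]{LC} Z.~Li, C.~Cheng, S.~Liu, R.~Lu, K.~Zhao, Y.~Zhao, \emph{Simple
smooth modules over the Lie algebras of polynomial vector fields},
arXiv:2506.18262.

\bibitem[R]{R} A.~Rudakov, \emph{Irreducible representations of
infinite-dimensional Lie algebras of Cartan type}, Math. USSR-Izv. \textbf{8}
(1974), 836--866.

\bibitem[S]{S} V.~Serganova, \emph{On representations of Cartan type Lie
superalgebras}, Amer. Math. Soc. Transl. Ser.~2 \textbf{213} (2005), 223--239.

\end{thebibliography}

\end{document}
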